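\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,enumerate}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}}{\hfill\rule{2mm}{2mm}\par\medskip}
\def\Aut{{\rm Aut}}
\def\D{\mathcal{D}}
\def\F{\mathbb{F}}
\def\AGaL{{\rm A\Gamma L}}

\begin{document}

\title{Block-transitive automorphism groups of Steiner $3$-designs:\\ the affine case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By theorems of Mann--Tuan and Gan--Liu, a block-transitive automorphism group $G$ of a nontrivial Steiner $3$-design is affine or almost simple. We prove that in the affine case either $G$ is a one-dimensional semilinear affine group, or the design consists of the points and planes of ${\rm AG}(d,2)$ and $G$ is ${\rm AGL}(d,2)$ or $2^4{:}A_7$.
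\end{abstract}

\section{Introduction}

A {\it Steiner $3$-design}, or $3$-$(v,k,1)$ design, $\D$ consists of $v$ {\it points} and a family of $k$-sets of points, the {\it blocks}, such that each set of three points lies in exactly one block. We call $\D$ {\it nontrivial} when $3<k<v$. A group of permutations of the points that preserves the family of blocks is an {\it automorphism group}. It is {\it block-transitive} if it has one orbit on blocks, and {\it flag-transitive} if it has one orbit on incident point-block pairs.

A flag-transitive group of a Steiner $3$-design is $2$-homogeneous \cite{CP}, and Huber \cite{Hu05} determined all such groups and designs. Block-transitivity does not force $2$-homogeneity. The general reduction available for it is the following theorem. Its first assertion is due to Mann and Tuan, and its second to Gan and Liu.

\begin{theorem}{\rm(\cite[Corollary 2.3(a)]{MT}, \cite{GL})}\label{th0}
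A block-transitive automorphism group of a nontrivial Steiner $3$-design is point-primitive, and it is affine or almost simple.
\end{theorem}

Later work has concerned the almost simple case: Lan, Liu and Yin treated alternating socles \cite{LLY1} and exceptional socles of Lie type \cite{LLY2}. For affine groups, Huber \cite{Hu10} dealt with Steiner $4$- and $5$-designs, where the group is $2$-homogeneous. Hawtin and Lansdown \cite{HL} excluded nontrivial block-transitive subspace designs, which over $\F_2$ relates to the special case of our problem in which the blocks are affine subspaces. To our knowledge, the affine case of Theorem \ref{th0} has not been treated in general. Using the classification of finite simple groups, we prove the following.

\begin{theorem}\label{th1}
Let $G$ be a block-transitive automorphism group of a nontrivial $3$-$(v,k,1)$ design $\D$. Then one of the following holds:
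\begin{enumerate}[{\rm(i)}]
\item $G$ is almost simple;
\item $v$ is a prime power and $G\leq\AGaL(1,v)$;
\item $\D$ is the design of points and planes of ${\rm AG}(d,2)$, and either $G={\rm AGL}(d,2)$, or $d=4$ and $G=2^4{:}A_7$.
\end{enumerate}
\end{theorem}

In particular, every solvable block-transitive group is one-dimensional. More can be said when $v$ is odd.

\begin{theorem}\label{th2}
In case {\rm(ii)} of Theorem \ref{th1}, suppose that $v$ is odd. Then $|G|$ is odd, or $v=(k-1)^2+1$ is a prime and $\D$ is an inversive plane.
\end{theorem}

Case (ii) does occur, even with $G$ not $2$-homogeneous; see the remark at the end. We do not list the designs in cases (i) and (ii).

The overall plan is modelled on Liebeck's treatment of affine flag-transitive linear spaces \cite{Li}: an integer of size at least about $\sqrt v$ divides many orbit lengths, and this is compared with the normal structure of the point stabilizer. Divisibility conditions of this kind for $3$-designs, and counts of the blocks fixed by elements of order $2$ or $3$, appear in \cite{GL,LLY2}. Induction on fixed substructures was used for linear spaces in \cite{CS}.

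\section{Notation and preliminaries}

For a prime $s$, we write $x_s$ for the $s$-part of an integer $x$. Groups are named as in \cite{Atlas}.

\begin{lemma}{\rm\cite{BJL}}\label{par}
Let a $3$-$(v,k,1)$ design with $3\leq k<v$ have $b$ blocks. Then $\lambda=(v-2)/(k-2)$ is an integer, $b=v(v-1)\lambda/(k(k-1))$ and $\lambda\geq k-1$. In particular, $k<\sqrt v+2$.
\end{lemma}

From now on $\D$ is nontrivial, its point set is $V=\F_p^d$ with $p$ prime, and $G=V{:}G_0$ is block-transitive. By Theorem \ref{th0}, $G_0\leq{\rm GL}(V)$ is irreducible. The symbol $\F_q$, with $q=p^e$, denotes a subfield of ${\rm End}(V)$ normalized by $G_0$.

A {\it class} is an orbit of the translation group on blocks. The group $G_0$ permutes the classes transitively, and we let $R$ be their number. The blocks of a class $\omega$ have a common stabilizer $W=W_\omega$ in $V$. With $w=|W|$,
\begin{equation}\label{eR}
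R=\frac{bw}{v}=\frac{w(v-1)\lambda}{k(k-1)}=\frac{w(v-1)(v-2)}{k(k-1)(k-2)}.
\end{equation}
A {\it triangle} is an orbit of the translation group on $3$-sets. Each triangle lies in a unique class, so a subgroup of $G_0$ fixing a triangle fixes a class. When $p=2$ we identify triangles with $2$-dimensional $\F_2$-subspaces, called {\it lines}, by $\{x,y,z\}\mapsto\langle x+y,x+z\rangle$.

\begin{lemma}\label{div}
Let $Y\leq G_0$.
\begin{enumerate}[{\rm(i)}]
\item If a finite $Y$-set $\Delta$ maps $Y$-equivariantly to the set of triangles, then $R$ divides $|G_0:Y||\Delta|$.
\item Let $\Delta$ be a multiset of nonzero vectors invariant under $Y$ and $\F_q^*$. If $p$ is odd, then $2R$ divides $|G_0:Y||\Delta|$. If $p=2<q$, then $R$ divides $e|G_0:Y||\Delta|$.
\end{enumerate}
In particular, $2R\mid v-1$ if $p$ is odd, and $R\mid e(v-1)$ if $p=2<q$.
\end{lemma}

\begin{proof}
For $\xi\in\Delta$ the group $Y_\xi$ fixes a class, so $R$ divides $|G_0:Y||Y:Y_\xi|$. Summing over the orbits gives (i). For (ii), use the triangles $\{-x,0,x\}$ when $p$ is odd. When $p=2<q$, use the triangles $\{0,x,cx\}$, with $c$ running over one Galois orbit in $\F_q\setminus\F_2$.
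\end{proof}

\begin{lemma}\label{R}
If $k$ is odd, then $w=1$ and $\lambda\geq k$. Moreover, the following hold.
\begin{enumerate}[{\rm(i)}]
\item If $p$ is odd, then $k$ is odd, $p\geq5$ and $R\geq\sqrt{v-1}$.
\item If $p=2$, then $w=k_2\neq2$, and $R$ is an odd divisor of $(v-1)(v-2)$ with $R>\sqrt v$. If $k=4$, the blocks are the affine planes. If $k>4$, then $d\geq6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $k$ is odd because $k-2\mid v-2$. There are $v(v-1)/2$ progressions $(x-y,x,x+y)$ with $y\neq0$, counted up to reversal. Each block therefore contains
\begin{equation}\label{eh}
h=\frac{k(k-1)}{2\lambda}\leq\frac k2
\end{equation}
of them. If $W\neq0$, a block is a union of cosets of a subgroup of order $p$, and so $h\geq k(p-1)/2\geq k$. Thus $w=1$. For $p=3$ a progression is fixed by a nontrivial translation, so $p\geq5$. Since $v$ is odd, $\lambda\neq k-1$. Hence $\lambda\geq k$, $v-1\geq(k-1)^2$, and $R\geq(v-1)/(k-1)\geq\sqrt{v-1}$.

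(ii) In all cases $w\mid k$. If $k$ is even, then $4\mid k$, $\lambda$ is odd and $b_2=v/k_2$. As $v/w$ divides $b$, we get $w=k_2$ and $R$ is odd. Also $R\geq4(v-1)/k>\sqrt v$.

If $k$ is odd, then $w=1$ and $R$ is odd by (\ref{eR}). The equality $\lambda=k-1$ would give $R=(k^2-3k+3)/k$, which is not an integer. So $\lambda\geq k$ and $R^2\geq v-1$ as in (i), and $R^2\equiv1\pmod4$ gives $R^2>v$.

If $k=4$, then $w=4$ and the blocks are planes. For $k>4$ and $d\leq5$, Lemma \ref{par} leaves only $v=32$ and $k\in\{5,7\}$, where (\ref{eR}) is not an integer.
\end{proof}

Thus $k/w$ is always odd. When $p=2$, each class $\omega$ consequently contains a unique block whose cosets of $W$ sum to zero in $V/W$. We call it the {\it central block} of $\omega$. It is fixed by the stabilizer of $\omega$ in $G_0$.

We say that a group is of {\it dihedral type} if it is an elementary abelian $3$-group $Y_0$, or an extension of $Y_0$ by an involution inverting $Y_0$.

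\begin{lemma}\label{fix}
Let $Y\leq G_0$.
\begin{enumerate}[{\rm(i)}]
\item If $p$ is odd and $Y$ is $C_3$, $S_3$ or a four-group, then $Y$ fixes a class.
\item If $p=2$ and $Y$ is of dihedral type, then $Y$ fixes a line in every $Y$-invariant subspace of dimension at least $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A four-group has a common eigenvector $x$ and fixes $\{-x,0,x\}$. The groups $C_3$ and $S_3$ have an orbit of length $3$ on $V$.

(ii) If $Y_0$ is trivial on the subspace, then $Y$ induces a $2$-group and fixes a line. Otherwise take a nontrivial homogeneous $Y_0$-component. On it $Y$ induces $C_3$ or $S_3$, and there is an orbit of length $3$ spanning a line.
\end{proof}

\begin{lemma}\label{norm}
\begin{enumerate}[{\rm(i)}]
\item If $p$ is odd and $G_0\cap\F_q^*$ contains an element of order $2$ or $3$, then $v=(k-1)^2+1$ and $d=1$.
\item Let $M$ be a normal subgroup of $G_0$ which is a central product of quasisimple groups, with $|Z(M)|$ odd. Then $M$ fixes no class.
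\end{enumerate}
\end{lemma}

\begin{proof}
A normal subgroup of $G_0$ that fixes one class fixes them all.

(i) Let $z$ be such an element. The normal subgroup $\langle z\rangle$ fixes a triangle, so it fixes every class. As classes have size $v$, it fixes a block in each. A nonzero vector $y$ lies in only one $z$-fixed block, namely the block through $\{0,y,-y\}$ or $\{y,zy,z^2y\}$. Hence $R(k-1)\leq v-1$. By (\ref{eR}) this forces $\lambda=k$, that is, $p^d=(k-1)^2+1$. Lebesgue's theorem \cite{Le} that $x^2+1$ is not a perfect power for $x\geq1$ gives $d=1$.

(ii) Suppose that $M$ fixes every class. Let $t$ be the product of one involution from each quasisimple factor, and put $C=C_V(t)$. The normal closure of $t$ in $M$ is $M$. If $t$ fixed all differences of points of a block, then so would $M$. By normality this would hold for every block, and $M$ would be trivial. So no block lies in a coset of $C$.

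Fix a class $\omega$ and a $t$-fixed block $B\in\omega$; for $p=2$ take the central block. Let $N$ be the number of pairs $(x,y)\in B^2$ with $x^t-x\in W$ and $y-x\notin C$. For such a pair put $z=y-x$. Then $x,x+z,x+z^t\in B$, so the triangle $\{0,z,z^t\}$ lies in $\omega$. Two pairs giving the same $z$ differ by a translation in $W$. Thus $\omega$ accounts for $N/w$ vectors $z\notin C$, and different classes account for different vectors.

Since $k/w$ is odd, $t$ fixes a coset of $W$ in $B$. If it also moves one, then $N\geq(k-w)w$. If it moves none, then $w>1$, the map $x\mapsto x^t-x$ is nonconstant on $B$, and $N\geq2(k-1)$. So $N\geq k-1$ when $k$ is odd, and $N\geq k$ when $k$ is even. In both cases $\lambda N\geq k(k-1)$, and summing over the classes with (\ref{eR}) gives $v-|C|\geq v-1$. Hence $C=0$ and $t=-1$ is central, a contradiction.
\end{proof}

For $p=2$, call a prime $s$ {\it large} if $s>2d+1$ and the order of $2$ modulo $s$ is $d-1$ or $d$. Call $R$ {\it tame} if it has no large prime divisor. This holds whenever $R$ divides a product of integers each of which is at most $2d+1$ or equals $2^i-1$ for some $1\leq i\leq d-2$.

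\begin{lemma}\label{tame}
If $p=2$, $k>4$ and $R$ is tame, then $d\geq43$, and hence $R>3dv^{1/3}$.
\end{lemma}

\begin{proof}
Suppose that $6\leq d\leq42$. By (\ref{eR}), every large prime divides one of $k,k-1,k-2$, and $k<2^{d/2}+2$. Let $j$ be the odd member of $\{d-1,d\}$. For
\[j=5,\,7,\,9,\,11,\,13,\,17,\,19,\,23,\,27,\,31,\,33,\,37,\,41\]
there is a large prime exceeding $2^{d/2}+2$, namely, in the same order,
\begin{gather*}
31,\ 127,\ 73,\ 89,\ 8191,\ 131071,\ 524287,\ 178481,\ 262657,\\
2^{31}-1,\ 599479,\ 616318177,\ 164511353.
\end{gather*}
For the other values of $d$, except $21$, the following table gives two large primes. No positive multiple of $s_1$ below $2^{d/2}+2$ is within distance $2$ of a multiple of $s_2$.
\[\begin{array}{c|cccccc}
d&15&16&22&25&26&29,30\\ \hline
s_1&151&257&683&1801&2731&2089\\
s_2&43&151&337&241&1801&1103
\end{array}\]
\[\begin{array}{c|cccc}
d&35&36&39&40\\ \hline
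s_1&122921&122921&174763&121369\\
s_2&43691&109&121369&61681
\end{array}\]
For $d=21$ the large prime $337$ divides $v-1$, so it divides $k$ or $k-1$. Then $k-2\in\{335,336,672,673,1009,1010,1346,1347\}$, and none of these divides $v-2=2\cdot3\cdot5^2\cdot11\cdot31\cdot41$.

So $d\geq43$. Then $2^{d/6}>3d$, and the last assertion follows from $R>\sqrt v$.
\end{proof}

The next lemma collects what we need from the tables of Hiss and Malle \cite{HM}, which cover degrees $a\leq250$. For $a>250$ the lower bounds on degrees in \cite[\S5.3]{KL} give $|\Aut(T)|<2^{a/2}/a$, which suffices. Throughout the paper, $A_6$, $U_3(3)$ and ${}^2F_4(2)'$ are not counted as groups of Lie type in characteristic $2$. Their projective degrees in that characteristic are at least $3$, $6$ and $26$.

\begin{lemma}\label{tab}
Let $L$ be quasisimple, with $T=L/Z(L)$ not of Lie type in characteristic $p$. Suppose that $L$ has a faithful absolutely irreducible module of dimension $a\geq3$ in characteristic $p$, other than the fully deleted permutation module of $A_c$, $c\geq7$. Let $\mu$ be the largest divisor of $|\Aut(T)|$ prime to $6p$.
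\begin{enumerate}[{\rm(i)}]
\item Let $p\geq5$ and $(|Z(L)|,6)=1$. If $a\in\{3,4,6\}$, then $T=A_5$, or $(T,a)$ is $(L_2(7),3)$, $(L_2(7),6)$, $(U_3(3),6)$ or $(U_4(2),6)$. Otherwise $\mu$ is at most the number below, a bracketed number being the bound for $p=5$.
\[\begin{array}{c|ccccccc}
a&5&7&8&9&10&11&12\\ \hline
\mu&5&91&7&95\,(19)&55\,(11)&253&325\,(91)
\end{array}\]
\[\begin{array}{c|cccccc}
a&13&14&15,16&17\text{--}21&22,23&\geq24\\ \hline
\mu&8125&665&1015&9625&221375&2^{a-4}
\end{array}\]
The exceptions are $(T,a)=(L_2(11),5)$, and $(T,a,p)=(J_1,7,11)$ with $\mu=665$.
\item Let $p=2$. If $a\leq42$, then every prime divisor of $|\Aut(T)|$ is at most $2a+1$. Moreover $\mu$ is at most the number below.
\[\begin{array}{c|cccccc}
a&3&4&5&6\text{--}8&9,10&11\\ \hline
\mu&5&35&55&385&1615&8855
\end{array}\]
\[\begin{array}{c|cccc}
a&12\text{--}23&24\text{--}27&28\text{--}42&\geq43\\ \hline
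\mu&25025&60025&329875&2^{a/2}/a
\end{array}\]
The exceptions are $(T,a)=(Co_2,22)$, $(Co_3,22)$, $(Co_1,24)$, $({\rm PSp}_4(11),60)$ and $({\rm PSp}_6(5),62)$.
\end{enumerate}
\end{lemma}

Finally, let $L$ be quasisimple of Lie type over $\F_r$ in characteristic $p$, with Sylow $p$-subgroup $U$. For a set $J$ of nodes of the diagram of its $BN$-pair, let $P_J$ be the standard parabolic subgroup and $U_J$ its unipotent radical. Let $L_J$ be generated by the root subgroups of the standard Levi complement. We use these standard facts; see \cite[\S\S2.6, 2.8]{GLS} and \cite[\S5.4]{KL}.
\begin{enumerate}[(F1)]
\item $U_J$ is weakly closed in $U$. Consequently, if $L\trianglelefteq X$, if $X$ preserves $J$, and if $X$ is transitive on a set of size prime to $p$, then $N_X(U_J)$ is transitive on the fixed points of $U_J$.
\item A proper subgroup of $L$ containing $U$ lies in a proper parabolic subgroup (Tits's lemma).
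\item In a nontrivial absolutely irreducible $\F_qL$-module $V_1$, the space $C_{V_1}(U)$ is one-dimensional, and its stabilizer is a proper parabolic subgroup.
\item If $L$ is untwisted or a Suzuki group, then $r=q_0^j$ for a subfield $\F_{q_0}$ of $\F_q$ such that, over $\overline{\F}_p$, the module $V_1$ is a tensor product of $j$ Galois twists of one irreducible module. The irreducible modules of a Suzuki group are tensor products of twists of the natural $4$-dimensional module.
\end{enumerate}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}

If $p=2$ and $k=4$, then by Lemma \ref{R} the blocks are the planes of ${\rm AG}(d,2)$ and $G$ is flag-transitive. By \cite{Hu05}, $G$ is then ${\rm AGL}(d,2)$, $2^4{:}A_7$, ${\rm AGL}(1,8)$, $\AGaL(1,8)$ or $\AGaL(1,32)$, in agreement with Theorem \ref{th1}.

Until the proof of Theorem \ref{th1} is finished, let $(\D,G)$ be an affine counterexample with $v$ minimal. Thus $k>4$, $d\geq2$, and $G_0$ lies in no ${\rm\Gamma L}(1,v)$.

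\begin{lemma}\label{prim}
$G_0$ preserves no decomposition $V=X_1\oplus\cdots\oplus X_m$ with $m\geq2$.
\end{lemma}

\begin{proof}
Suppose that it does. By irreducibility the summands have a common size $u$. For odd $p$, Lemma \ref{div} gives $2R\leq m(u-1)<2\sqrt{u^m-1}$, contrary to Lemma \ref{R}.

For $p=2$, apply Lemma \ref{div}(i) to the pairs of distinct nonzero vectors lying in one summand, and to those lying in two different summands. Then $R$ divides both $m(u-1)(u-2)$ and $m(m-1)(u-1)^2$, hence also $m(m-1)(u-1)$. If $m=2$, then $R\leq u-1<\sqrt v$. If $m\geq3$, then $R$ is tame and $R<3dv^{1/3}$. Both are impossible.
\end{proof}

Now choose $\F_q$ as large as possible. Put $n=d/e>1$, $A=G_0\cap{\rm GL}(n,q)$ and $Z=G_0\cap\F_q^*$. Then $|Z|$ is odd, and it is prime to $6$ when $p$ is odd, by Lemma \ref{norm}(i).

Let $M\leq A$ be normal in $G_0$. The algebra $\F_q[M]$ is normalized by $G_0$. It is simple, by irreducibility and Lemma \ref{prim}, and its centre is $\F_q$ by maximality. So $V$ is a homogeneous $\F_qM$-module with absolutely irreducible constituents, and $Z(M)\leq Z$. The same description of $V$ then holds for each quasisimple normal subgroup of $M$.

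For $M$, or for such a subgroup, we write $V=V_1\otimes_{\F_q}V_2$, with the group absolutely irreducible on $V_1$ and trivial on $V_2$. We set
\[a=\dim_{\F_q}V_1,\qquad |V_2|=Q=p^E,\qquad\text{so that}\quad v=Q^a,\quad d=aE.\]
The normalizer of the group in $G_0$ acts on the {\it points} ($1$-spaces) of $V_1$.

Suppose that the group is normal, and that $G_0$ preserves a multiset of $\delta$ points of $V_1$. Lemma \ref{div}(ii), applied to the tensors $x\otimes y$ with $\langle x\rangle$ in this multiset, gives
\begin{equation}\label{edel}
\begin{cases}
2R\mid\delta(Q-1),\ \text{and so }\delta>2Q^{a/2-1},&\text{if $p$ is odd},\\
R\mid e\delta(Q-1),&\text{if }p=2<q.
\end{cases}
\end{equation}

\begin{proposition}\label{p1}
$G_0$ has a quasisimple normal subgroup $L\leq A$ with $a\geq3$.
\end{proposition}

\begin{proof}
First, $A\neq Z$. Otherwise $G_0=\langle Z,g\rangle$ for a semilinear $g$. By surjectivity of the norm, some scalar multiple of $g$ has the same order as its field automorphism, and it fixes a nonzero vector by Hilbert's Theorem 90. This vector spans a $G_0$-invariant $\F_q$-subspace, contrary to $n>1$. So we may choose a minimal normal subgroup $M_0/Z$ of $G_0/Z$ inside $A/Z$.

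Suppose that $M_0/Z$ is an elementary abelian $s$-group. Since $Z(M_0)=Z$, the prime $s$ divides $|Z|$. Thus $s$ is odd, $M_0$ is the central product of $Z$ with an extraspecial group of order $s^{1+2j}$ and exponent $s$, and $a=s^j$. The common eigenspaces in $V_1$ of the maximal abelian subgroups of $M_0$ give $\delta=a\prod_{i=1}^j(s^i+1)$ invariant points. For odd $p$ we have $s\geq5$ and $q\geq11$, so $\delta<2Q^{a/2-1}$, contrary to (\ref{edel}). For $p=2$ we have $q\geq4$, and (\ref{edel}) shows that $R$ is tame. As $R$ is odd,
\[R<dQ\prod_{i=1}^j\frac{s^i+1}{2}\leq dQ\cdot3\cdot4^{a/3-1}\leq3dv^{1/3},\]
contrary to Lemma \ref{tame}.

Hence $M=M_0'$ is a central product of $m$ quasisimple groups, permuted transitively by $G_0$. Let $L$ be one of them, and take $V_1,V_2$ with respect to $L$. Then $a^{m-1}$ divides $\dim V_2$.

Suppose that $a=2$. If $p$ is odd, then $-1\in L$, which is excluded. If $p=2$, then $M$ is a direct product of groups ${\rm SL}_2(r)$ with $r\geq4$ even. A diagonal subgroup $S_3$ of $M$ fixes a class $\omega$ by Lemma \ref{fix}. As $R$ is odd, $M_\omega$ also contains a Sylow $2$-subgroup of $M$. So $M_\omega$ projects onto each factor and meets each factor nontrivially. Thus $M_\omega=M$, contrary to Lemma \ref{norm}(ii).

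Suppose that $a\geq3$ and $m\geq2$. Then $mea\leq2d/3$. Also $Q\equiv1\pmod{q^a-1}$, whence
\[\gcd\bigl((q^a-1)(Q-1),\,v-1\bigr)\ \text{ divides }\ a(Q-1).\]
If $q>2$, apply Lemma \ref{div}(ii) to $N_{G_0}(L)$ and the nonzero pure tensors. Together with $R\mid e(v-1)$, this gives $R\mid mea(Q-1)$, so $R\leq d(v^{1/3}-1)$. For odd $p$ this is less than $\sqrt{v-1}$, because $d\geq9$. For $p=2$ it contradicts Lemma \ref{tame}.

If $q=2$, the lines $\langle x\otimes y,x'\otimes y\rangle$ give $R\mid m(2^a-1)(2^a-2)(Q-1)$. As $R\mid(v-1)(v-2)$, we obtain $R\mid ma(2^a-2)(Q-1)$. So $R$ is tame. Since $a+E\leq3+d/3$, we also have $R\leq\frac{2d}{3}2^{a-1+E}<3dv^{1/3}$, a contradiction. Therefore $m=1$.
\end{proof}

Fix this $L$ and put $T=L/Z(L)$. The kernel $K$ of $G_0$ on the points of $V_1$ lies in $1\otimes{\rm GL}(V_2)$, and $|G_0:K|$ divides $e|\Aut(T)|$. Fix distinct nonzero $x,x'\in V_1$, and apply Lemma \ref{div}(i) to $K$ and the triangles $\{0,x\otimes y,x'\otimes y\}$ with $0\neq y\in V_2$. We get
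\begin{equation}\label{eaut}
R\ \mid\ e\,|\Aut(T)|\,(Q-1).
\end{equation}
The stabilizers $L_\omega$ of the classes are conjugate under $G_0$. They are proper subgroups of $L$ by Lemma \ref{norm}(ii). Each contains a Sylow $p$-subgroup of $L$, since $p\nmid R$.

\begin{proposition}\label{p2}
$T$ is of Lie type in characteristic $p$.
\end{proposition}

\begin{proof}
Assume not. First let $V_1$ be the fully deleted permutation module of $A_c$, with $7\leq c\leq a+2$, obtained from the permutation basis $\varepsilon_1,\dots,\varepsilon_c$. The normalizer of $L$ in ${\rm\Gamma L}(V_1)$ is generated by $S_c$, scalars and field automorphisms. For odd $p$, the points $\langle\varepsilon_i-\varepsilon_j\rangle$ give $\delta=\binom c2<2\cdot5^{a/2-1}$, contrary to (\ref{edel}). For $p=2$, the lines $\langle(\varepsilon_i+\varepsilon_j)\otimes y,(\varepsilon_i+\varepsilon_l)\otimes y\rangle$ give $R\mid\binom c3(Q-1)$. Then $R$ is tame, so $d\geq43$. As $a\geq6$, we get $R<\binom{d+2}3\,2^{d/6}<\sqrt v$, a contradiction. Thus Lemma \ref{tab} applies.

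{\it Case 1: $p$ is odd.} The $\{2,3\}$-part of $(Q^a-1)/(Q-1)$ is at most $\kappa$, where $\kappa=a_3$ for odd $a$ and $\kappa=a(Q+1)/2$ for even $a$. From (\ref{eaut}) and $2R\mid v-1$ we obtain $R\leq e\mu\kappa(Q-1)/2$. Since $R>Q^{a/2-1}(Q-1)$, it follows that
\[\mu>\frac{2Q^{a/2-1}}{\kappa E}.\]
For $a\notin\{3,4,6\}$ and fixed $p$, the right side is least at $Q=p$. Comparison with Lemma \ref{tab}(i) leaves only $T=L_2(11)$, $a=5$, $Q=7$. There $R$ divides $\gcd(7^5-1,1320\cdot6)=6$, which is too small.

It remains to consider the groups listed for $a\in\{3,4,6\}$.
\begin{itemize}
\item If $T=A_5$, then $L_\omega$ contains a four-group and a subgroup $S_3$, by Lemma \ref{fix}. So $L_\omega=L$, a contradiction.
\item If $T=U_3(3)$, then $L_\omega$ contains a four-group and members of both $\Aut(T)$-classes of subgroups of order $3$. So $9$ divides $|L_\omega|$. The only maximal subgroups of order divisible by $9$ are the groups $3^{1+2}{:}8$ \cite{Atlas}, and these contain no four-group.
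\item If $a=6$ and $T=U_4(2)$ or $L_2(7)$, then each of the $36$ subgroups $S_6$, respectively the $14$ subgroups $S_4$, fixes a unique point of $V_1$. So we may take $\delta\leq36<2Q^2$, contrary to (\ref{edel}).
\item If $a=3$ and $T=L_2(7)$, then each of the $21$ subgroups of order $2$ and each of the $28$ subgroups of order $3$ has a one-dimensional fixed space in $V_1$. So $2R\mid7(Q-1)$, and $R\geq\sqrt{Q^3-1}$ forces $Q<11$. As $p\neq7$, we have $Q=5$. Then $R$ divides $\gcd(14,62)=2$, a contradiction.
\end{itemize}

{\it Case 2: $p=2$.} If $a\leq42$, then $R$ is tame by (\ref{eaut}) and Lemma \ref{tab}(ii). So in any case $d\geq43$.

Let $e'$ be the largest divisor of $e$ prime to $6$. We claim that $R_3e'\leq d/2$. Let $d'$ be the even member of $\{d-1,d\}$. As $3$ divides $k(k-1)(k-2)$, (\ref{eR}) gives $R_3\leq d'_3$. This proves the claim if $d$ is even or $q=2$. Otherwise $R\mid e(v-1)$ and $3\nmid v-1$, so $R_3e'\leq e\leq d/3$.

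By (\ref{eaut}) we now have $\sqrt v<R\leq d\mu(Q-1)/2$, so
\[\mu>2^{d/2-E+1}/d.\]
For fixed $a$ and $d=aE\geq43$, the right side increases with $E$. Comparison with Lemma \ref{tab}(ii) leaves only the five exceptional groups, with $d=44,44,48,60,62$ respectively. In these cases $Q\leq4$, so every prime divisor of $R$ divides $|\Aut(T)|$. As $R\mid(v-1)(v-2)$, we find that $R$ divides, respectively,
\[3\cdot5\cdot23,\qquad3\cdot5\cdot23,\qquad3^2\cdot5\cdot7\cdot13,\qquad3^2\cdot5^2\cdot11\cdot61,\qquad3.\]
Each of these is less than $\sqrt v$.
\end{proof}

\begin{proposition}\label{p3}
$p=2$.
\end{proposition}

\begin{proof}
Suppose that $p\geq5$. The group $G_0$ permutes the nodes of the diagram of $L$.

Assume first that it has more than one orbit. By (F3), some orbit $J$ is such that $L_J$ does not stabilize $C_{V_1}(U)$. Put $F=C_V(U_J)$ and $f=|F|$, so that $5\leq f<v$. The perfect group $L_J$ acts nontrivially on $F$, so $N=N_{G_0}(U_J)$ induces a nonsolvable group on $F$.

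By (F1), $N$ is transitive on the classes fixed by $U_J$. Since $w=1$, two $U_J$-fixed blocks in the same class differ by a translation in $F$. Hence $F{:}N$ is transitive on the $U_J$-fixed blocks. Any three points of $F$ lie in such a block, so their intersections with $F$ form a block-transitive $3$-$(f,k_0,1)$ design. Here $k_0<f$, again because $w=1$. If $k_0=3$, the count (\ref{eh}) gives $f-2\mid3$, so $f=5$. If $k_0>3$, the minimality of $v$ shows that $N$ induces a subgroup of ${\rm\Gamma L}(1,f)$. In both cases the induced group is solvable, a contradiction.

So $G_0$ is transitive on the nodes, and $T$ is $L_2(r)$, $U_3(r)$ or $L_3(r)$. In the first two cases $L$ contains a four-group, since $|Z(L)|$ is odd, and hence so does $L_\omega$. But $L_\omega$ lies in a Borel subgroup by (F2), and Borel subgroups of these groups have cyclic Sylow $2$-subgroups.

In the last case $G_0$ interchanges the two nodes, so the stabilizer of $C_{V_1}(U)$ is a Borel subgroup. The tensor factor in (F4) therefore has a highest weight with both coefficients nonzero, and so has dimension at least $8$. Thus $a\geq8^j$ and $r\leq Q^j$. The conjugates of $C_{V_1}(U)$ give
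\[\delta=(r+1)(r^2+r+1)<2Q^{3j}\leq2Q^{a/2-1},\]
contrary to (\ref{edel}).
\end{proof}

\begin{lemma}\label{sz}
$T$ is not a Suzuki group.
\end{lemma}

\begin{proof}
Let $T=Sz(r)$. In (F4) the integer $j$ is odd, $r\leq Q^j$, and $a$ is a power of $4$ with $a\geq4^j$. The odd part of $|\Aut(T)|$ is less than $r^4$, so (\ref{eaut}) gives $Q^{a/2}<R<Q^{4j+2}$. This forces $a=4$, so $V_1$ is a twist of the natural module.

Let $U_0=Z(U)$ and $1\neq t\in U_0$. The standard matrices for $U$ \cite{Su} give a $U$-invariant chain $0<V^1<V^2<V^3<V$, with $|V^i|=Q^i$ and with the following properties.
\begin{itemize}
\item For $1\neq u\in U_0$, the map $x\mapsto x+x^u$ has kernel and image $V^2$, and it maps $V^3$ onto $V^1$.
\item For $\tau\in V^2\setminus V^1$, the set $[\tau,U]=\{\tau+\tau^u:u\in U\}$ is a subgroup of $V^1$ of order $r$, which depends only on $\tau+V^1$.
\end{itemize}

Take $y\in V\setminus V^3$, put $\tau=y+y^t$, and let $\omega(y)$ be the class containing the line $\langle y,\tau\rangle$. This class is fixed by $t$. Its stabilizer contains a Sylow $2$-subgroup of $L$ containing $t$, and $U$ is the only one. So $U$ fixes the central block $B$ of $\omega(y)$ and its translation stabilizer $W$.

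For $x\in B\setminus V^2$, the orbit $x^{U_0}\subseteq B$ is a coset of a subgroup $[x,U_0]$ of order $r\geq8$. Translations by this subgroup preserve the coset, and hence preserve $B$. So $x+x^t\in W$ for all $x\in B$. Since $y$ is a difference of two points of $B$, we get $\tau\in W$, and then $[\tau,U]\leq W$.

Every line inside $W$ belongs to $\omega(y)$. Hence $\omega(y)$ is determined by $[\tau,U]$, and so depends only on $y+V^3$. Letting $y$ vary in this coset gives $\tau+V^1\subseteq W$, so $V^1\leq W$. It follows that $\omega(y)$ does not depend on $y$ at all, and therefore $V^2\leq W$. As $y\notin V^2$, the block $B$ contains two cosets of $V^2$. Thus $k\geq2\sqrt v$, contrary to Lemma \ref{par}.
\end{proof}

\begin{proposition}\label{p4}
$T$ is not of Lie type in characteristic $2$.
\end{proposition}

\begin{proof}
Suppose that it is. By (F2), the smallest parabolic subgroup $P(\omega)$ containing $L_\omega$ is proper. By Lemma \ref{fix}, each subgroup of $L$ of dihedral type lies in some $P(\omega)$.

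This excludes two families. The group ${}^2F_4(r)$ contains $3^2$, while its proper parabolic subgroups have cyclic Sylow $3$-subgroups. The group $\Omega_8^+(r)$ contains a subgroup $3^4{:}2$ of dihedral type under which the natural module is a sum of four nonisomorphic irreducible nondegenerate $2$-spaces. This subgroup fixes no nonzero totally singular subspace.

In the remaining cases $G_0$ induces a group of order at most $2$ on the diagram. As $R$ is odd, all the $P(\omega)$ are conjugate in $L$. Choose a standard maximal parabolic subgroup $P$ containing one of them, let $j$ be its omitted node, and put $\Gamma=L/P$. Then
\begin{quote}
$(*)$ every subgroup of $L$ that fixes a line of $V$ fixes a point of $\Gamma$.
\end{quote}
If $j\in J$, then by (F1) the fixed points of $U_J$ on $\Gamma$ form the set $P_JP/P$. Applying $(*)$ to $U_JY$ and using Lemma \ref{fix}(ii), we obtain
\begin{quote}
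$(**)$ if $j\in J$ and $|C_V(U_J)|\geq4$, then every subgroup $Y\leq L_J$ of dihedral type lies in an $L_J$-conjugate of $P\cap L_J$.
\end{quote}

{\it Step 1: $q=2$ and $V=V_1$.} The group $L_j$ is of type ${\rm SL}_2$ or ${\rm SU}_3$. It contains a subgroup $\Sigma\cong S_3$, which lies in no Borel subgroup because Borel subgroups have normal Sylow $2$-subgroups. By $(**)$, $C_V(U_j)=\langle\tau\rangle$ has order $2$. This space contains $C_{V_1}(U)\otimes V_2$, so $Q=2$.

{\it Step 2: $L$ is defined over $\F_2$.} Let $X/\langle\tau\rangle$ be an irreducible $\Sigma$-submodule of $C_{V/\langle\tau\rangle}(U_j)$. Its dimension is $1$ or $2$. The kernel $U^*$ of $U_j$ on $X$ has index at most $4$ and is normalized by $\Sigma$. By Lemma \ref{fix}(ii), $U^*\Sigma$ fixes a line in $X$, so it fixes some $\alpha\in\Gamma$. Thus $|\alpha^{U_j}|\leq4$.

Since $P_j$ and $L_\alpha$ are parabolic, $(P_j\cap L_\alpha)U_j$ is a parabolic subgroup contained in the minimal parabolic subgroup $P_j$. It contains $\Sigma$, so it is not a Borel subgroup and must equal $P_j$. Hence $\alpha^{U_j}=\alpha^{P_j}$ is a single Bruhat cell of $\Gamma$, and this cell is $P_j$-invariant.

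Let $\nu$ be the shortest Weyl group element representing the cell. The size of the cell is a product of $\ell(\nu)$ orders of root subgroups. The cells of $1$ and of the simple reflection $s_j$ are not $P_j$-invariant. So $\nu=s_ls_j$ for a node $l$ adjacent to $j$, and the root subgroups at $l$ and $j$ have order $2$. Invariance of the cell also puts $\nu^{-1}s_j\nu$ in the Weyl group of $P$, which forces the bond between $l$ and $j$ to be simple. Thus $T$ is one of
\[L_m(2),\quad{\rm Sp}_{2m}(2),\quad\Omega^\pm_{2m}(2),\quad E_m(2),\quad F_4(2),\quad{}^2E_6(2).\]

{\it Step 3: $T=L_m(2)$.} Call a node $i$ {\it active} if $L_i$ moves $\tau$. Active nodes exist by (F3), and $j$ is not active. Let $i$ be active. Then $|C_V(U_J)|\geq4$ whenever $i\in J$, so $(**)$ applies to every $J\supseteq\{i,j\}$. We record two consequences.
\begin{enumerate}[(a)]
\item The nodes $i$ and $j$ are adjacent. Otherwise $(**)$ fails for $J=\{i,j\}$ and $Y=\Sigma$.
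\item If $J\supseteq\{i,j\}$ and $L_J={\rm SL}_4(2)$, then $j$ is the middle node of $J$. Indeed, the proper nonzero subspaces of $\F_2^4$ invariant under $3^2$ have dimension $2$.
\end{enumerate}

Suppose that $T$ is not a linear group. By inspection of the diagrams, there is $J\supseteq\{i,j\}$ such that $L_J$ is ${\rm Sp}_{2u}(2)$ with $u\geq3$, or $\Omega^\pm_{2u}(2)$ with $u\geq4$. Write its natural module as an orthogonal sum of nondegenerate $2$-spaces. In the orthogonal case, choose all of them anisotropic, except possibly for one hyperbolic summand $H$. Let $Y_0$ be the product of the groups of order $3$ acting on the individual summands other than $H$.

If $H$ is absent, then $Y_0$ fixes no nonzero totally isotropic (respectively, totally singular) subspace, contrary to $(**)$. If $H$ is present, the only such subspaces fixed by $Y_0$ are the two singular points of $H$, and there are two cases.
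\begin{itemize}
\item The type is $-$ and $u$ is even. A product of one reflection from each summand lies in $L_J$, inverts $Y_0$ and interchanges these two points. This contradicts $(**)$.
\item The type is $+$ and $u\geq5$ is odd. By $(**)$, $j$ is the end node of $J$ that corresponds to singular points. By (a), $i$ is its neighbour. The first three nodes of $J$ then contradict (b).
\end{itemize}

{\it Step 4: conclusion.} Now $L={\rm SL}_m(2)$. By (a) and (b), every active node is an end node adjacent to $j$. So $V$ is the natural module, its dual, or the $14$-dimensional module of ${\rm SL}_4(2)$. In the last case $R$ is tame by (\ref{eaut}), contrary to Lemma \ref{tame}.

In the other cases $G={\rm AGL}(d,2)$. The pointwise stabilizer of three points of a block fixes that block, and is transitive on the $v-4$ points outside their plane. Since $k>4$, this gives $k\geq v-1$, contrary to Lemma \ref{par}.
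\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By Theorem \ref{th0}, a counterexample is affine. For a minimal one, Propositions \ref{p1}, \ref{p2} and \ref{p3} give a quasisimple normal subgroup of $G_0$ of Lie type in characteristic $p=2$. This contradicts Proposition \ref{p4}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
If $-1\in G_0$, apply Lemma \ref{norm}(i). Suppose that $-1\notin G_0$ and that $G_0$ contains an involution $t$. Then $G$ has cyclic Sylow $2$-subgroups, and $t$ fixes exactly $f=\sqrt v\geq5$ points. The involutions in a block stabilizer are conjugate in it, so $C_G(t)$ is transitive on the $t$-fixed blocks.

Say there are $N$ such blocks, each containing $x$ fixed points. Counting the $t$-invariant triples of the two possible kinds gives
\[Nx(k-x)=f(v-f),\qquad Nx(x-1)(x-2)=f(f-1)(f-2).\]
Hence $x\geq3$ and $f(x-1)(x-2)=(k-x)(f-2)$. As $f$ is odd, $f-2$ divides $(x-1)(x-2)$.

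If $x=f$, then $k=v$, which is excluded. If $x<f$, the fixed points carry a $3$-$(f,x,1)$ design, so $f-2\geq(x-1)(x-2)$ by Lemma \ref{par}. Equality must then hold, which is impossible since $f$ is odd.
\end{proof}

\noindent{\bf Remark.} The second alternative of Theorem \ref{th2} occurs. Let $\D$ be the Miquelian $3$-$(17,5,1)$ design on $\F_{16}\cup\{\infty\}$, and let $G=17{:}8$ be the normalizer in ${\rm P\Gamma L}(2,16)$ of a subgroup of order $17$. Up to conjugacy, $G_\infty$ is generated by $\sigma\colon x\mapsto x^2+c$, where $c$ has absolute trace $1$.

The blocks fixed by $\sigma^4\colon x\mapsto x+1$ are the four sets $(x+\F_4)\cup\{\infty\}$. None of them is fixed by $\sigma^2$, because $c^2+c\notin\F_4$. So block stabilizers have order at most $2$, and $G$ is transitive on the $68$ blocks. This group has two orbits on unordered pairs of points, so it is not flag-transitive.

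\begin{thebibliography}{99}

\bibitem{BJL} T. Beth, D. Jungnickel, H. Lenz, {\it Design Theory}, 2nd ed., Cambridge University Press, 1999.

\bibitem{CP} P. J. Cameron, C. E. Praeger, Block-transitive $t$-designs, II: large $t$, in: {\it Finite Geometry and Combinatorics}, Cambridge University Press, 1993, 103--119.

\bibitem{CS} A. R. Camina, J. Siemons, Block transitive automorphism groups of $2$-$(v,k,1)$ block designs, {\it J. Combin. Theory Ser. A} 51 (1989), 268--276.

\bibitem{Atlas} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker, R. A. Wilson, {\it Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{GL} Y. Gan, W. Liu, Block-transitive point-primitive automorphism groups of Steiner $3$-designs, arXiv:2112.00466.

\bibitem{GLS} D. Gorenstein, R. Lyons, R. Solomon, {\it The Classification of the Finite Simple Groups, Number 3}, American Mathematical Society, 1998.

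\bibitem{HL} D. R. Hawtin, J. Lansdown, The non-existence of block-transitive subspace designs, arXiv:2102.05142.

\bibitem{HM} G. Hiss, G. Malle, Low-dimensional representations of quasi-simple groups, {\it LMS J. Comput. Math.} 4 (2001), 22--63; Corrigenda, 5 (2002), 95--126.

\bibitem{Hu05} M. Huber, The classification of flag-transitive Steiner $3$-designs, {\it Adv. Geom.} 5 (2005), 195--221.

\bibitem{Hu10} M. Huber, Block-transitive designs in affine spaces, arXiv:0910.0533.

\bibitem{KL} P. Kleidman, M. W. Liebeck, {\it The Subgroup Structure of the Finite Classical Groups}, Cambridge University Press, 1990.

\bibitem{LLY1} T. Lan, W. Liu, F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs associated with alternating groups, arXiv:2208.00670.

\bibitem{LLY2} T. Lan, W. Liu, F.-G. Yin, Block-transitive $3$-$(v,k,1)$ designs on exceptional groups of Lie type, arXiv:2305.08052.

\bibitem{Le} V. A. Lebesgue, Sur l'impossibilit\'e, en nombres entiers, de l'\'equation $x^m=y^2+1$, {\it Nouv. Ann. Math.} 9 (1850), 178--181.

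\bibitem{Li} M. W. Liebeck, The classification of finite linear spaces with flag-transitive automorphism groups of affine type, {\it J. Combin. Theory Ser. A} 84 (1998), 196--235.

\bibitem{MT} A. Mann, N. D. Tuan, Block-transitive point-imprimitive $t$-designs, {\it Geom. Dedicata} 88 (2001), 81--90.

\bibitem{Su} M. Suzuki, On a class of doubly transitive groups, {\it Ann. of Math.} 75 (1962), 105--145.

\end{thebibliography}

\end{document}
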